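# The homotopy type of the Alexander dual of a manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capitelli and Minian, extending results of Dong and Santos–Sturmfels, proved that the Alexander dual of an NH-ball is contractible and that the dual of an NH-sphere is a homotopy sphere. We go beyond balls and spheres in two ways. First, suppose only that every link in a complex has the homology of a point or a sphere, as in any NH-manifold. Then the dual is simply connected or a wedge of spheres, with the single exception of the six-vertex projective plane. Second, for every connected triangulated manifold, with or without boundary, the homotopy type of the dual depends only on the homotopy type of the manifold and the number of vertices. For closed smooth manifolds we identify it as a Thom space.

## 1. Introduction

A *complex* $K$ on a finite ground set $V$ is a family of subsets of $V$ that contains $\emptyset$ and is closed under taking subsets. Elements of $V$ need not be vertices. Put $n=|V|$. Whenever we dualize we assume $V\notin K$, and the *Alexander dual* is
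$$K^*=\{A\subseteq V: V\setminus A\notin K\}.$$
Homology is integral unless stated otherwise. "Wedge of spheres" is meant up to homotopy, and includes the point and $S^{-1}=\{\emptyset\}$.

### Known results

The homology of $K$ determines that of $K^*$. The analogous statement for homotopy types fails: every finitely presented group is $\pi_1(K^*)$ for some simply connected $K$ (Minian–Rodríguez [MR]). For manifold-like complexes, the strongest results I know are the following.

* Dong [D]: the dual of a simplicial sphere is homotopy equivalent to a sphere.
* Santos–Sturmfels [SS]: the dual of a simplicial ball is contractible. This result and Dong's also hold for polyhedral subdivisions.
* Capitelli–Minian [CM2]: the same conclusions hold for NH-spheres and NH-balls, the non-pure analogues of PL spheres and balls introduced in [CM1].
* Arnoux–Marin [AM]: a closed combinatorial $d$-manifold with $3d/2+3$ vertices that is not a sphere equals its own dual.

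More recently, Marietti [Ma] showed that several recursively defined classes of "grapes" are closed under duality. That work concerns vertex-by-vertex decompositions rather than local topology.

### New results

Call $K$ **locally spherical** if the link of every nonempty face has the homology of a point or of a sphere, of any dimension $\ge-1$. No purity, PL structure or collapsibility is assumed.

Every NH-manifold is locally spherical. Indeed, its links are NH-balls or NH-spheres, which are respectively contractible and homotopy spheres [CM1, §3]. Every triangulation of a compact topological manifold is also locally spherical.

**Theorem A.** *Let $K$ be locally spherical. Then $K^*$ is simply connected or a wedge of spheres, unless $n=6$ and $K=K^*$ is the six-vertex projective plane $\mathbb{RP}^2_6$.*

**Corollary A′.** *Let $K$ be locally spherical.*

1. *$K^*$ is contractible if and only if $K$ is acyclic.*
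2. *$K^*\simeq S^{n-3-k}$ if and only if $K$ has the homology of $S^k$.*
3. *If deleting facets $\sigma_1,\dots,\sigma_r$ (and keeping their proper faces) makes $K$ acyclic, then $K^*\simeq\bigvee_i S^{n-3-\dim\sigma_i}$.*

Parts 1 and 2 contain both main theorems of [CM2] and replace all their hypotheses by homological ones. Part 3 covers all NH-bouquets of [CM1]. The proof uses neither the earlier theorems nor any classification of complexes with few vertices.

A **homology $d$-manifold** is a nonempty pure $d$-dimensional complex in which the link of each nonempty face $\sigma$ is acyclic or has the homology of $S^{d-|\sigma|}$. It is **closed** if none of these links is acyclic. This includes all triangulations of compact manifolds, with or without boundary.

Call a connected homology manifold $M$, together with its ground set, **exceptional** if for some $m\geq1$
$$n=3m+3\qquad\text{and}\qquad H^*(M;\mathbb F_2)\cong\mathbb F_2[x]/(x^3),\quad \deg x=m .$$
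By Adams' Hopf invariant theorem, $m\in\{1,2,4,8\}$. All four values occur; see Gaifullin [G].

Spaces $X,Y$ are *stably equivalent* if $\Sigma^kX\simeq\Sigma^kY$ for some $k$.

**Theorem B.** *Let $M$ and $N$ be connected homology manifolds, closed or not and of any dimensions, on ground sets of the same size.*

1. *If $M$ is exceptional, then $M^*=M$.*
2. *If neither is exceptional, then $M^*\simeq N^*$ if and only if $M$ and $N$ are stably equivalent.*

*In all cases, $M\simeq N$ implies $M^*\simeq N^*$.*

Part 1 is the theorem of Arnoux–Marin, for which we include a proof in the generality we need. The new assertions are part 2 and the last sentence. They give explicit answers.

**Corollary B′.** *Let $M$ be a connected homology $d$-manifold.*

1. *$M^*$ is a wedge of spheres if and only if $M$ is stably equivalent to one. In that case $M^*$ has $\tilde b_i(M)$ spheres of dimension $n-3-i$ for each $i$.*
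2. *Suppose that $M$ is any triangulation of a closed smooth manifold, that $M$ is not exceptional, and that $n\ge d+5$. Let $M_0$ be the manifold with an open disc removed. Then the stable normal bundle of $M_0$ is represented by a vector bundle $\xi$ of rank $n-d-3$. For every such $\xi$, the dual $M^*$ is homotopy equivalent to the Thom space $\mathrm{Th}(\xi)$.*

For example, the following hold for every triangulation.

| $M$ | Homotopy type of $M^*$ |
|---|---|
| closed orientable surface of genus $g\geq 1$ | $S^{n-5}\vee\bigvee^{2g}S^{n-4}$ |
| $d$-torus | $\bigvee_{i=1}^d\bigvee^{\binom di}S^{n-3-i}$ |
| closed orientable 3-manifold, $n\ge8$ | $S^{n-6}\vee\Sigma^{n-6}M_0$ |

As in [D, SS, CM2], the difficulty lies in complexes with few vertices relative to their dimension $d$. Theorem A is immediate for $n\ge d+5$, and Theorem B follows from general stable homotopy theory for $n\geq 2d+4$. Our theorems need no such bounds.

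## 2. Preliminaries

Write $K[W]$ for the subcomplex induced on $W\subseteq V$. It is *proper* if $W\ne V$. We identify a set $F$ with the simplex it spans and write $\partial F$ for its boundary. We use three standard facts.

**(D1) Alexander duality** [BT]. We have $K^{**}=K$ and, with any coefficients,
$$\tilde H_j(K^*)\cong\tilde H^{n-3-j}(K).$$
The isomorphism is induced by complementation. For a facet $\sigma$ of $K$, the class of the indicator cocycle of $\sigma$ corresponds to $\pm[\partial(V\setminus\sigma)]$.

**(D2) Links and induced subcomplexes.** If $\rho\in K$, then $K^*[V\setminus\rho]$ is the dual of $\operatorname{lk}_K\rho$ on the ground set $V\setminus\rho$. If $\rho\notin K$, it is the full simplex on $V\setminus\rho$. Both statements follow directly from the definition.

**(D3) Spanier–Whitehead duality** [SW]. The complement of $|K|$ in the sphere $|\partial V|$ is homotopy equivalent to $K^*$. Hence $K^*$ is stably $\Sigma^{n-3}DK$, where $D$ denotes the Spanier–Whitehead dual. For fixed $n$, the stable homotopy types of $K$ and $K^*$ therefore determine each other. One is stably a wedge of spheres exactly when the other is.

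## 3. Locally spherical complexes

By (D1) and (D2), Theorem A is the following statement applied to $L=K^*$.

**Theorem 3.1.** *Let $L$ be a complex on $V$ in which every proper induced subcomplex has the homology of a point or a sphere. Then $L$ is simply connected, or a wedge of spheres, or $n=6$ and $L=L^*=\mathbb{RP}^2_6$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. The induction hypothesis applies to every proper induced subcomplex. With the theorems of Hurewicz and Whitehead, it gives:

> $(*)$ Every proper induced subcomplex of $L$ is contractible or homotopy equivalent to a sphere.

In particular, we may assume that every element of $V$ is a vertex.

**Step 1: the disconnected case.** Suppose $L$ is disconnected. Each component is a proper induced subcomplex. If all are contractible, $L$ is a wedge of $0$-spheres. Otherwise some component $L_1$ is a homotopy sphere. For a vertex $w\notin L_1$, the induced subcomplex $L_1\sqcup\{w\}$ has reduced homology of total rank two. It must therefore be all of $L$, and $L\simeq L_1\vee S^0$.

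From now on we assume that $L$ is connected and not simply connected.

**Step 2: a shortest essential cycle.** Let $C$ be a shortest closed edge path that is not null-homotopic in $L$, and let $A$ be its vertex set. By minimality, $C$ is a simple cycle without chords. It does not bound a triangle of $L$, so $L[A]=C$. If $A=V$ we are done, so assume that $B=V\setminus A$ is nonempty.

We claim that
$$C\hookrightarrow L[W]\ \text{ is a homotopy equivalence whenever }A\subseteq W\subsetneq V. \tag{1}$$
The loop $C$ is not null-homotopic in $L[W]$. So $(*)$ gives $L[W]\simeq S^1$, and $[C]\neq0$ in $H_1(L[W])$. For $v\in W\setminus A$, consider the exact sequence
$$H_1(L[W\setminus v])\longrightarrow H_1(L[W])\longrightarrow\tilde H_0(\operatorname{lk}_{L[W]}v).$$
The first map is a nonzero map $\mathbb Z\to\mathbb Z$ with torsion-free cokernel, so it is an isomorphism. Induction on $|W|$ proves (1).

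**Step 3: $L$ as a mapping cone.** The faces not containing $B$ form the subcomplex
$$L_0=\bigcup_{v\in B}L[V\setminus v].$$
By (1), every member of this union, and every intersection of members, deformation retracts to $C$. By the gluing lemma and induction on the number of members, so does $L_0$. If $B\notin L$, then $L=L_0\simeq S^1$.

Suppose $B\in L$, and put $\Lambda=\operatorname{lk}_LB\subseteq C$. Then
$$L=L_0\cup(B*\Lambda),\qquad X:=L_0\cap(B*\Lambda)=\partial B*\Lambda .$$
The space $X$ is nonempty because $L$ is connected. Since $B*\Lambda$ is contractible, $L$ is homotopy equivalent to the mapping cone of a map $\varphi:X\to S^1$.

We have $\Lambda\ne C$, since otherwise $C$ would lie in a cone. Thus $\Lambda$ is either $\{\emptyset\}$ or a disjoint union of $k\ge1$ paths, possibly of length zero. Accordingly, $X$ is $S^{|B|-2}$ or a wedge of $k-1$ copies of $S^{|B|-1}$.

If $\varphi$ is null-homotopic, then $L\simeq S^1\vee\Sigma X$ is a wedge of spheres. Otherwise $X$ is a wedge of circles and $\varphi$ is nonzero on $H_1$. In this remaining case,
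$$|B|\in\{2,3\},\qquad \pi_1(L)=H_1(L)=\mathbb Z/q\quad\text{with }q\ge2. \tag{2}$$

**Step 4: condition (2) forces $n=6$.** Call $W\subseteq V$ *null* if $H_1(L[W])\to H_1(L)$ is zero. Then
$$V\text{ has no partition into two null sets.} \tag{3}$$
To see this, suppose $V=W_1\sqcup W_2$ with both sets null. The open sets $U_1=|L|\setminus|L[W_2]|$ and $U_2=|L|\setminus|L[W_1]|$ cover $|L|$, and $U_i$ deformation retracts to $L[W_i]$. By Mayer–Vietoris, $H_1(L)$ embeds in the free abelian group $H_0(U_1\cap U_2)$. This contradicts (2).

Suppose $|A|\ge4$. Then every closed edge path of length three is null-homotopic. Hence a set is null whenever one of its elements is adjacent to all the others. In particular, a vertex $v$ together with its neighbours is null. The remaining vertices are pairwise adjacent, because $(*)$ excludes three pairwise nonadjacent vertices. So they also form a null set, contradicting (3).

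Therefore $|A|=3$ and $n\le6$. Since $H_1(L)$ has torsion, $L$ has a two-dimensional face. Its vertex set is null, as is every set of size at most two. By (3), $n=6$.

**Step 5: identifying $L$.** Call a triple *essential* if it is not null. An essential triple spans three edges and no triangle. By (3), each of the ten complementary pairs of triples contains an essential triple.

A 4-set contains at most two essential triples. Otherwise it would span all six edges and at most one triangle, giving $b_1\ge2$. Each triple lies in three of the fifteen 4-sets, so there are at most $2\cdot15/3=10$ essential triples.

Equality therefore holds throughout. Each complementary pair contains exactly one essential triple, and each 4-set contains exactly two.

The graph of $L$ is complete. For if $uv$ were a non-edge, then $uxy$ would be essential for all distinct $x,y\notin\{u,v\}$. A 4-set $uxyz$ avoiding $v$ would then contain three essential triples.

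Each 4-set now spans six edges and has $b_1\le1$, so both its inessential triples are faces. Thus $L$ consists of all sets of size at most two and the ten inessential triples. In particular, $L=L^*$.

The triangles containing an edge $uv$ are the complements of the essential triples in $V\setminus\{u,v\}$, so there are exactly two. Every vertex link is therefore a 2-regular graph on five vertices, that is, a pentagon. Hence $L$ is a closed connected surface with Euler characteristic $6-15+10=1$. ∎

*Proof of Corollary A′.* In all three parts the homology is torsion-free, which excludes $\mathbb{RP}^2_6$. If $K^*$ is a wedge of spheres, its homology determines it, and (D1) gives the result. So by Theorem A we may assume that $K^*$ is simply connected.

Parts 1 and 2 follow from (D1) and the theorems of Hurewicz and Whitehead.

In part 3, the indicator cocycles of the $\sigma_i$ give a basis of $\tilde H^*(K)$. By (D1), the spheres $\partial(V\setminus\sigma_i)\subseteq K^*$ give a basis of $\tilde H_*(K^*)$. Joining them to a base point gives a homology isomorphism from a simply connected wedge of spheres to $K^*$. This map is a homotopy equivalence. ∎

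An NH-bouquet is obtained from an NH-ball by attaching balls, each generated by facets, along their boundaries [CM1, §5]. Deleting one facet from each attached ball leaves an acyclic complex, so part 3 applies.

## 4. Duals of manifolds lie in the stable range

Say that a finite complex $X$ is **in the stable range** if it is simply connected and, for some integer $c$,
$$\tilde H_j(X)=0\quad(j<c),\qquad \tilde H^j(X)=0\quad(j\ge2c). \tag{4}$$
The following lemma is classical.

**Lemma 4.1.** *Suppose $X$ is in the stable range, $Y$ is a simply connected finite complex, and $X$ and $Y$ are stably equivalent. Then $X\simeq Y$.*

*Proof.* We may assume that $X$ is not acyclic, so $c\geq2$. By (4), $H_j(X)=0$ for $j\geq 2c$ and $H_{2c-1}(X)$ is free. So $X$ is homotopy equivalent to a CW complex of dimension at most $2c-1$ [H, Proposition 4C.1].

By Hurewicz, $Y$ is $(c-1)$-connected. By Freudenthal's theorem, $Y\to\Omega^k\Sigma^kY$ is $(2c-1)$-connected. Thus an equivalence $\Sigma^kX\to\Sigma^kY$ is homotopic to $\Sigma^kf$ for some $f:X\to Y$. This $f$ is a homology isomorphism of simply connected complexes, hence a homotopy equivalence. ∎

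For the rest of this section, $M$ is a connected homology manifold of dimension $d\ge1$, and
$$L=M^*,\qquad a=n-d-3.$$

All links of positive dimension in $M$ are connected. It follows that in $M$, and in each link, any two facets are joined by a chain of facets in which consecutive ones share a codimension-one face. Each codimension-one face lies in at most two facets. Consequently:

> $(**)$ In a top-dimensional reduced cycle of $M$ or of a link, all facets have the same coefficient up to sign.

In particular,
$$H^d(M)\ne0\iff M\text{ is closed}. \tag{5}$$
Indeed, if $M$ is closed, the sum of its facets is a cycle mod 2. Conversely, if $H^d(M)\ne0$, there is a nonzero $d$-cycle modulo some prime. By $(**)$ it involves every facet. It therefore induces a nonzero top cycle in every link, so no link is acyclic.

The next lemma removes a facet and studies the remaining vertices. This idea is due to Brehm and Kühnel [BK], and the resulting vanishing statement is a dual, homological form of their vertex bound. See [TY] for a related algebraic viewpoint.

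**Lemma 4.2.** *Let $\tau$ be a facet of $M$ and let $F=V\setminus\tau$, so that $|F|=a+2$.*

1. *$\tilde H_*(L)$ is the homology of a free chain complex $E$. It has one generator $e_\rho$, of degree $a+\dim\rho$, for each nonempty $\rho\in M[F]$ whose link in $M$ is not acyclic.*
2. *Suppose $M$ is closed. For any facet $\sigma$ and any nonempty $\rho\subseteq\sigma$, the cycle $\partial(V\setminus\sigma)$ generates $\tilde H_*(L[V\setminus\rho])\cong\mathbb Z$. Moreover, in $E$ we have $\partial e_\rho=\sum_{v\in\rho}\pm e_{\rho\setminus v}$ for $|\rho|\ge2$.*

*Proof.* Since $F\notin L$, the subcomplexes $L[V\setminus v]$ with $v\in F$ cover $L$. The Mayer–Vietoris spectral sequence of this cover, formed with augmented chains, is
$$E^1_{p,q}=\bigoplus_{\rho\subseteq F,\ |\rho|=p+1}\tilde H_q(L[V\setminus\rho])\ \Longrightarrow\ \tilde H_{p+q}(L),\qquad p\geq 0 .$$
If $\rho\notin M$, then $L[V\setminus\rho]$ is a nonempty simplex. If $\rho\in M$, then (D1) and (D2) give
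$$\tilde H_q(L[V\setminus\rho])\cong\tilde H^{\,n-|\rho|-3-q}(\operatorname{lk}_M\rho).$$
This group is $\mathbb Z$ if $q=a$ and the link is not acyclic, and is zero otherwise. So the spectral sequence is concentrated in the row $q=a$. Taking $E$ to be that row proves part 1.

Now let $M$ be closed. By $(**)$, the fundamental cycle of $\operatorname{lk}_M\rho$ has all coefficients $\pm1$. Hence the indicator cocycle of $\sigma\setminus\rho$ generates the reduced cohomology of the link. By (D1), $\partial(V\setminus\sigma)$ generates $\tilde H_a(L[V\setminus\rho])$.

The same cycle is a generator for every nonempty subset of $\rho$. The inclusion-induced maps that make up the differential of $E$ are therefore isomorphisms. ∎

**Proposition 4.3.** *Suppose $L$ is simply connected.*

1. *If $M$ is not closed, then $L$ is in the stable range with $c=a+1$.*
2. *If $M$ is closed, then either $L$ is in the stable range with $c=a$, or $M$ is exceptional and $L=M$.*

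*Proof.* The complex $E$ is concentrated in degrees $a,\dots,2a+1$. If $M$ is not closed, then $\tilde H_a(L)\cong H^d(M)=0$ by (5). This proves part 1.

Let $M$ be closed. Then $\tilde H_a(L)\ne0$, so $a\ge2$.

Suppose first that $M[F]\ne\partial F$ for some facet $\tau$, where $F=V\setminus\tau$. Then $M[F]$ collapses to a complex of dimension at most $a-1$. This is clear if $M[F]$ is the full simplex. Otherwise some $F\setminus w$ is not a face, and each $a$-face $F\setminus v$ can be collapsed through its free face $F\setminus\{v,w\}$.

By Lemma 4.2(2), each elementary collapse replaces $E$ by a subcomplex with acyclic quotient $\mathbb Z\xrightarrow{\pm1}\mathbb Z$. We are left with a free complex in degrees $a,\dots,2a-1$. So (4) holds with $c=a$.

It remains to treat the case
$$M[V\setminus\tau]=\partial(V\setminus\tau)\quad\text{for every facet }\tau. \tag{6}$$
For the rest of the proof, coefficients are in $\mathbb F_2$. We use Poincaré and Lefschetz duality for closed homology manifolds [Mu, Chapter 8].

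**$M$ is exceptional.** By (6), $E\otimes\mathbb F_2$ is the chain complex of an $a$-sphere, shifted up by $a$. So $\tilde H_*(L)$ is one-dimensional in degrees $a$ and $2a$, and zero elsewhere. By (D1), $\tilde H^*(M)$ is one-dimensional in degrees $d$ and $d-a$, and zero elsewhere.

Since $M$ is nonempty and connected, $d-a>0$. Poincaré duality forces $d=2a$ and $H^*(M)=\mathbb F_2[x]/(x^3)$ with $\deg x=a$. Finally, $n=d+a+3=3a+3$.

**Comparing $M$ and $L$.** By (6), the complement of a facet of $M$ is not a face of $M$. Hence $M\subseteq L$. We claim that
$$M[V\setminus\sigma]\hookrightarrow L[V\setminus\sigma]\ \text{ is a homology isomorphism for every }\sigma\in M. \tag{7}$$
Choose a facet $\tau\supseteq\sigma$. By (6), the $a$-sphere $S=\partial(V\setminus\tau)$ lies in $M[V\setminus\sigma]$.

If $\sigma\neq\emptyset$, then $S$ generates $\tilde H_*(L[V\setminus\sigma])$ by Lemma 4.2(2). Lefschetz duality gives
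$$H_i(M[V\setminus\sigma])\cong H_i(|M|\setminus|\sigma|)\cong H^{d-i}(M,\sigma).$$
This is one-dimensional for $i=0,a$ and zero otherwise, so (7) holds.

If $\sigma=\emptyset$, then $[S]\ne0$ in $H_a(L)$ by (D1), because the indicator cocycle of $\tau$ is nonzero in $H^d(M)$. So $H^a(L)\to H^a(M)$ is an isomorphism. The image of $H^*(L)$ contains $x$, hence also $x^2$. Comparing dimensions gives (7).

**$M=L$.** For disjoint $\rho,\sigma\subseteq V$, let $Q(\rho,\sigma)$ be the chain complex spanned by the faces $G\in L\setminus M$ that contain $\rho$ and avoid $\sigma$. Its differential is the simplicial boundary with all other terms discarded.

By (7), $Q(\emptyset,\sigma)$ is acyclic for $\sigma\in M$. For $v\notin\rho\cup\sigma$ there is an exact sequence
$$0\to Q(\rho,\sigma\cup v)\to Q(\rho,\sigma)\to Q(\rho\cup v,\sigma)\to0 .$$
By induction on $|\rho|$, the complex $Q(\rho,\sigma)$ is acyclic whenever $\rho\cup\sigma\in M$.

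Suppose $L\ne M$. Choose $\rho\in M$ maximal among the faces of $M$ contained in a member of $L\setminus M$. By maximality, if $\rho\subsetneq G'\subseteq G$ and $G\in L\setminus M$, then $G'\in L\setminus M$. So the sets $G\setminus\rho$, for $\rho\subseteq G\in L\setminus M$, are exactly the nonempty faces of a nonempty simplicial complex.

Up to a shift, $Q(\rho,\emptyset)$ is the unreduced chain complex of that complex. It is therefore not acyclic, a contradiction. ∎

## 5. Proofs of Theorem B and Corollary B′

The dual of a point is contractible by Corollary A′. Together with Theorem A and Proposition 4.3, this shows that every connected homology manifold $M$ satisfies at least one of the following:

* (i) $M^*$ is a wedge of spheres and is not simply connected;
* (ii) $M^*$ is in the stable range;
* (iii) $M$ is exceptional and $M^*=M$.

*Proof of Theorem B.* Let $M$ be exceptional. Since $Sq^m x=x^2\ne0$, it is not stably a wedge of spheres. By (D3), case (i) is impossible. By (D1), $M^*$ has nonzero mod 2 cohomology in degrees $m$ and $2m$. This is incompatible with (4), so case (ii) is also impossible. Hence $M^*=M$, which proves part 1.

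For part 2, the "only if" direction is (D3). Conversely, suppose $M$ and $N$ are stably equivalent. By (D3), so are $M^*$ and $N^*$.

If one of them is in case (i), both have nonzero reduced homology in a degree at most one. Then both are in case (i), and wedges of spheres with the same homology are homotopy equivalent. Otherwise both are in case (ii), and Lemma 4.1 applies.

Finally, suppose $M\simeq N$. Being exceptional depends only on $n$ and the homotopy type. So either part 2 applies, or both are exceptional and $M^*=M\simeq N=N^*$. ∎

*Proof of Corollary B′.* For part 1, the "only if" direction is (D3). Conversely, suppose $M$ is stably a wedge of spheres. Then so is $M^*$, and $M$ is not exceptional. In case (i) we are done. In case (ii), apply Lemma 4.1 with $Y$ the wedge of spheres having the homology of $M^*$. The number of spheres in each dimension is given by (D1).

For part 2, we may assume $d\geq 1$, and we put $a=n-d-3\ge2$. The complex $M^*$ contains the full $a$-skeleton of the simplex on $V$, so it is simply connected. By Proposition 4.3, it is in the stable range with $c=a$. By (D1),
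$$\tilde H_i(M)=0\qquad(i\le d-a). \tag{8}$$

We first construct $\xi$. The manifold $M_0$ has the homotopy type of a complex of dimension at most $d-1$. If $d-1\le a$, every stable vector bundle over it has a representative of rank $a$.

Otherwise $d-a\geq2$, so (8) shows that $M$ is orientable. For every abelian group $G$ and every $j\ge a$, Lefschetz duality and (8) give
$$H^j(M_0;G)\cong\tilde H_{d-j}(M;G)=0 .$$
The obstructions to reducing the stable normal bundle to rank $a$ lie in $H^{j+1}(M_0;\pi_j(SO/SO(a)))$ for $j\ge a$. They all vanish, so $\xi$ exists.

Atiyah duality [At] says that, for a compact smooth manifold $P$, the Spanier–Whitehead dual of $P/\partial P$ is the Thom spectrum of $-TP$. Since $M_0/\partial M_0\cong M$, we have stably
$$DM\simeq\Sigma^{-d-a}\,\mathrm{Th}(\xi).$$
As $d+a=n-3$, (D3) shows that $M^*$ and $\mathrm{Th}(\xi)$ are stably equivalent. The Thom space is simply connected because $a\ge2$. Lemma 4.1 finishes the proof. ∎

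The first two rows of the table follow from part 1, since orientable surfaces and tori become wedges of spheres after suspension. The third follows from part 2 with $\xi$ trivial, since orientable 3-manifolds are parallelizable.

## 6. Remarks

**From homology to homotopy for induced subcomplexes.** By Theorem 3.1, if every induced subcomplex of a complex has the homology of a point or a sphere, then every one is contractible or a homotopy sphere. For flag complexes this follows from Kim's theorem on independence complexes [K]. Related classes are studied in [FH] and [DY].

**The rank condition on links cannot be dropped.** Both theorems fail for Cohen–Macaulay complexes, where the homology of each link is concentrated in the top degree but may have larger rank. The following example refines one of Björner's recorded in [SS].

Take an acyclic, non-simply connected 2-complex $X$ with $n\geq 7$ vertices. Make its graph complete by elementary expansions, each adding a missing edge and one triangle. Every nonempty induced subcomplex then has reduced homology only in degree one, over every field. By (D1) and (D2), $K=X^*$ is Cohen–Macaulay. It is acyclic and has a complete 2-skeleton, so it is contractible. Yet $K^*=X$ is neither simply connected nor a wedge of spheres.

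**What remains open.** Theorem A applies to all NH-manifolds, but the proof of Theorem B uses purity. I do not know whether the last sentence of Theorem B holds for all NH-manifolds.
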